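\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\nF}[1]{\|#1\|_{\mathrm F}}
\newcommand{\nL}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Matrix Denoising with Doubly Heteroscedastic Noise:\\ A Bayes-Optimal Spectral Method at Every Sublinear Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

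\begin{abstract}
We consider the estimation of a low-rank matrix in Gaussian noise with known row and column covariances. For a rank-$1$ signal, Zhang and Mondelli designed a spectral estimator that reaches the weak recovery threshold provided that a conjectured spectral gap exists. That estimator is not Bayes-optimal when both covariances are non-trivial. We prove the conjecture with an explicit gap, and we construct a spectral estimator that is asymptotically Bayes-optimal under Gaussian priors for all well-conditioned covariances. The result holds for every rank $r=o(n)$ and all bounded signal strengths, and the estimator needs to know neither the rank nor the strengths. We compute its error exactly. The same error is attained under all standardized i.i.d.\ priors, assumed sub-Gaussian when the rank grows. Optimality is proved by an integration by parts under the posterior, which identifies the posterior mean itself.
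\end{abstract}

\section{Introduction}

In matrix denoising one observes $A=X+W\in\R^{n\times d}$ and estimates the low-rank signal $X$. When $X$ has rank $1$ and $W$ has i.i.d.\ Gaussian entries, the minimum mean square error (MMSE) in the proportional regime is known \cite{Miolane}. A standard model for correlated noise is $W=\Xi^{1/2}\wt W\Sigma^{1/2}$, where $\wt W$ has i.i.d.\ Gaussian entries. Such noise is called doubly heteroscedastic.

Zhang and Mondelli \cite{ZM} studied this model for $X=\frac\lambda n u^*{v^*}^\top$ with a known signal-to-noise ratio (SNR) $\lambda$. Under Gaussian priors they found the weak recovery threshold and, for almost every $\lambda$, the MMSE of the whitened signals $\Xi^{-1/2}u^*,\Sigma^{-1/2}v^*$. Their main theorem computes the error of an estimator built from the top singular vectors of a pre-processed matrix $A^*$. It assumes that the limit $\sigma_2^*$ of the second singular value of $A^*$ is below $1$, and they conjecture that this always holds above the threshold. Their estimator attains the MMSE for one of the two factors when the covariance on that side is the identity. With two non-trivial covariances, both the MMSE of $X$ and an efficient method attaining it were left open.

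\paragraph{Main contributions.}
We allow any rank $r=o(n)$, with SNRs that may coincide, cluster, or sit at the threshold.
\begin{enumerate}
\item Under Gaussian priors, we determine the MMSE of $X$, of its factors, and of all their bounded linear transformations (Theorem~\ref{thm:IT}).
\item We construct a spectral estimator that uses neither the rank nor the SNRs. Under Gaussian priors it is asymptotically equal to the posterior mean, and its error is the same under other priors (Theorem~\ref{thm:spec}).
\item In rank $1$, we prove the conjecture $\sigma_2^*<1$. The recovery guarantees of \cite{ZM} then hold without that hypothesis and without their edge regularity assumption. One more linear map turns their estimator into a Bayes-optimal one, and strictly reduces the error unless the noise is asymptotically white (Theorem~\ref{thm:one}).
\end{enumerate}

\paragraph{Proof techniques.}
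We work with a symmetric matrix $H(t)$ that is quadratic in a scalar $t$. A Gaussian comparison shows that, without a signal, $H(t)$ is positive definite for $t$ above the threshold. A spike above the threshold makes $H(t)$ singular when $t$ is close to its SNR. Moreover, the gradient of the negative log-posterior with respect to a spike $z$ of SNR $\lambda$ is, after normalization, close to $H(\lambda)z$. Integration by parts therefore confines the posterior second moment to the near-kernel of $H(\lambda)$. We use neither interpolation nor state evolution.

\section{Related work}

Whitening followed by shrinkage is analyzed in \cite{LR,Leeb}, and \cite{ZM} shows that it is suboptimal. The threshold, the fixed point equations and the matrix $A^*$ below are due to \cite{ZM}.

A neighbouring model has independent noise entries whose variances are constant on finitely many blocks. It overlaps with ours when $\Xi,\Sigma$ are diagonal with finitely many distinct entries. Its information-theoretic limits are studied in \cite{BR,GKKZ}. Pak, Ko and Krzakala \cite{PKK} conjectured that linearized approximate message passing (AMP) gives a spectral method with the same threshold as AMP. This was proved by Mergny, Ko and Krzakala \cite{MKK} and by Bandeira, Cipolloni, Schr\"oder and van Handel \cite{BCSvH}. These are the closest precedents for our gap estimate, whose proof is a Gaussian comparison counterpart of the use of Lehner's formula in \cite{BCSvH}. Sharp spectral thresholds have since been obtained in multi-view models \cite{YSL,DHL}. Our main addition to this line is the identification of a spectral estimator with the posterior mean, for general covariance spectra, growing rank and unknown SNRs. For growing rank with i.i.d.\ or rotationally invariant noise, see \cite{PBM,PM}.

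The matrix $H(t)$ is a dense analogue of the Bethe Hessian, which was used for rank estimation in \cite{SKZ} and analyzed for block models in \cite{SZ}. Tuning its parameter until an eigenvalue vanishes is an idea of Dall'Amico, Couillet and Tremblay \cite{DCT}. We also use standard resolvent methods for Gaussian matrices \cite{PS} and for their low-rank perturbations \cite{BGN}.

\section{Problem setup}

We observe
\begin{equation}\label{eq:model}
A=X+\Xi^{1/2}\wt W\Sigma^{1/2},\qquad X=\frac1n\sum_{k=1}^r\lambda_ku_k^*{v_k^*}^\top .
\end{equation}
Here $\wt W_{ij}\sim\mathcal N(0,1/n)$, $u_k^*\sim P^{\otimes n}$ and $v_k^*\sim Q^{\otimes d}$ are all independent, and $P,Q$ are fixed laws with mean $0$ and variance $1$. Fix $K\ge1$. We assume that $d/n$ and the eigenvalues of the known deterministic covariances $\Xi,\Sigma$ lie in $[1/K,K]$, and that $K\ge\lambda_1\ge\dots\ge\lambda_r\ge0$. All of $d,r,\Xi,\Sigma,\lambda_k$ may depend on $n$, and no spectral distribution has to converge. We assume one of the following.
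\begin{itemize}
\item[(A1)] The rank $r\ge1$ is bounded.
\item[(A2)] $1\le r=o(n)$, and $P,Q$ are sub-Gaussian.
\end{itemize}
The setting of \cite{ZM} is a special case of (A1).

Let $N=n+d$. We split $N\times N$ matrices into blocks of sizes $n$ and $d$, and a scalar block stands for a multiple of the identity. Put $\tau_\Xi=\frac1n\tr\Xi^{-1}$, $\tau_\Sigma=\frac1n\tr\Sigma^{-1}$, and
\[
D=\diag(\Xi,\Sigma),\quad J=\diag(\tau_\Sigma,\tau_\Xi),\quad
z_k=\frac{D^{-1/2}}{\sqrt n}\begin{pmatrix}u_k^*\\v_k^*\end{pmatrix},\quad M=\sum_{k=1}^r\lambda_kz_kz_k^\top .
\]
We estimate $M$. This covers $X=\Xi^{1/2}M_{12}\Sigma^{1/2}$ and, in rank $1$, the matrices $u^*{u^*}^\top$ and $v^*{v^*}^\top$.

\section{Information-theoretic limits}

For $a,b\ge0$, let
\[
p(a)=\frac1n\tr\big[\Xi^{-1}(\Xi+a)^{-1}\big],\qquad
q(b)=\frac1n\tr\big[\Sigma^{-1}(\Sigma+b)^{-1}\big],\qquad
\lambda^*=\big(p(0)q(0)\big)^{-1/4}.
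\]
The number $\lambda^*$ is the threshold of \cite{ZM} at finite $n$. After rescaling, their fixed point equations at SNR $t$ read
\begin{equation}\label{eq:fp}
a=t^2\,b\,q(b),\qquad b=t^2\,a\,p(a).
\end{equation}
We need the following form of their existence result, proved in Appendix~\ref{app:fp}.

\begin{proposition}\label{prop:fp}
The system \eqref{eq:fp} has a positive solution $(a(t),b(t))$ if and only if $t>\lambda^*$. This solution is unique and increasing in $t$.
\end{proposition}

Set $a(t)=b(t)=0$ for $t\le\lambda^*$, and define
\begin{gather*}
\Theta(t)=\diag(a(t),b(t)),\qquad L(t)=D^{-1}-(D+\Theta(t))^{-1},\\
\omega_u(t)=\frac{a(t)}n\tr(\Xi+a(t))^{-1},\qquad \omega_v(t)=\frac{b(t)}d\tr(\Sigma+b(t))^{-1}.
\end{gather*}
Throughout, $B_1,B_2$ are deterministic matrices with $N$ columns and operator norm at most $K$. They specify the loss. Let
\[
\cR_n(B_1,B_2)=\sum_{k=1}^r\lambda_k^2\Bigg[\prod_{i=1}^2\frac{\tr(B_iD^{-1}B_i^\top)}n-\prod_{i=1}^2\frac{\tr(B_iL(\lambda_k)B_i^\top)}n\Bigg].
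\]

\begin{theorem}\label{thm:IT}
Let $P=Q=\mathcal N(0,1)$ and $r=o(n)$. Then
\[
\E\nF{B_1(M-\E[M\mid A])B_2^\top}^2=\cR_n(B_1,B_2)+o(r).
\]
In particular,
\begin{equation}\label{eq:mmse}
\E\nF{X-\E[X\mid A]}^2=\frac dn\sum_{k=1}^r\lambda_k^2\big(1-\omega_u(\lambda_k)\omega_v(\lambda_k)\big)+o(r).
\end{equation}
\end{theorem}

Formula \eqref{eq:mmse} is the case $B_1=[\Xi^{1/2},0]$, $B_2=[0,\Sigma^{1/2}]$. For $r=1$, taking each $B_i$ to be $[I_n,0]$ or $[0,I_d]$ recovers the whitened MMSE formulas of \cite{ZM}, at every SNR.

The impossibility of recovery below $\lambda^*$ extends to some other priors, including the Rademacher and uniform laws. Appendix~\ref{app:conv} proves this by the conditional second moment method of \cite{BMVVX,PWBM}.

\begin{proposition}\label{prop:conv}
Let $r=1$, and suppose that the moment generating functions of $P$ and $Q$ are at most $e^{s^2/2}$ for all $s\in\R$. If $\limsup\lambda_1/\lambda^*<1$, then $\E\nF{\E[X\mid A]}^2\to0$.
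\end{proposition}

\paragraph{Proof strategy.}
We obtain Theorem~\ref{thm:IT} by showing that the estimator of the next section approximates $\E[M\mid A]$. Spikes above the threshold are handled by integration by parts. The remaining spikes are split into groups, and each group is compared with a more informative model in which it lies just above the threshold. The details are in Appendix~\ref{app:post}.

\section{Spectral estimator}

Let $\wt A=\Xi^{-1/2}A\Sigma^{-1/2}$ and
\begin{equation}\label{eq:H}
\cA=\begin{pmatrix}0&\wt A\\\wt A^\top&0\end{pmatrix},\qquad H(t)=D-t\cA+t^2J .
\end{equation}
Let $\Pi(t)$ be the orthogonal projector onto $\ker H(t)$, and put $\rho(t)=\frac1n\tr L(t)$. Given a margin $\eps\in(0,1)$, our estimators are
\begin{equation}\label{eq:est}
\wh M_\eps=\sum_{t\ge\lambda^*+\eps\,:\ \det H(t)=0}t\,\rho(t)\,\Pi(t),\qquad
\wh X_\eps=\Xi^{1/2}(\wh M_\eps)_{12}\Sigma^{1/2}.
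\end{equation}
They depend only on $A,\Xi,\Sigma$ and $\eps$. A single eigenvalue problem of size $2N$ computes them, because $H(t)\phi=0$ is equivalent to
\[
\begin{pmatrix}J^{-1}\cA&-J^{-1}D\\I_N&0\end{pmatrix}\begin{pmatrix}t\phi\\\phi\end{pmatrix}=t\begin{pmatrix}t\phi\\\phi\end{pmatrix}.
\]
The following is our main result.

\begin{theorem}\label{thm:spec}
Assume \textup{(A1)} or \textup{(A2)}. There is a constant $C$, depending only on $K$, such that for every fixed $\eps\in(0,1)$ the following hold with probability tending to $1$.
\begin{enumerate}
\item[(i)] We have $\big|\nF{B_1(\wh M_\eps-M)B_2^\top}^2-\cR_n(B_1,B_2)\big|\le C\eps r$. In particular,
\[
\bigg|\nF{\wh X_\eps-X}^2-\frac dn\sum_{k=1}^r\lambda_k^2\big(1-\omega_u(\lambda_k)\omega_v(\lambda_k)\big)\bigg|\le C\eps r .
\]
\item[(ii)] If $P=Q=\mathcal N(0,1)$, then $\nF{\wh M_\eps-\E[M\mid A]}^2\le C\eps^2r$.
\end{enumerate}
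\end{theorem}

\begin{remark}[The margin]
By a diagonal argument, there is a sequence $\eps_n\to0$ for which all the errors above are $o(r)$ in probability. Since the theorem holds along every admissible sequence of models, $\eps_n$ can be chosen to depend only on $K,P,Q$ and an upper bound on the rank that satisfies (A1) or (A2). We do not give an explicit rate.
\end{remark}

\begin{remark}[Signal priors]
The error in (i) does not depend on $P,Q$, and it equals the MMSE when they are Gaussian. Hence no estimator has a smaller asymptotic risk uniformly over the admissible priors.
\end{remark}

When $r=1$ and $\lambda=\lambda_1$ is known, no margin is needed. Let
\[
D_\lambda=D+\lambda^2J,\qquad A^*=\lambda(\Xi+\lambda^2\tau_\Sigma)^{-1/2}\wt A(\Sigma+\lambda^2\tau_\Xi)^{-1/2}.
\]
Up to a vanishing error, $A^*$ is the matrix of \cite{ZM}; see Appendix~\ref{app:one}. Let $(u_1,v_1)$ be its top singular pair, with $A^*v_1=\sigma_1(A^*)u_1$, and set
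\[
w=D_\lambda^{-1/2}\begin{pmatrix}u_1\\v_1\end{pmatrix},\qquad
\begin{pmatrix}\wh u\\\wh v\end{pmatrix}=\sqrt{n\rho(\lambda)}\,\frac{D^{1/2}w}{\|w\|},\qquad
\Delta(t)=\frac{a(t)b(t)}{4K+2\max\{a(t),b(t)\}} .
\]

\begin{theorem}\label{thm:one}
Let $r=1$ and $\liminf(\lambda-\lambda^*)>0$. Evaluate $a,b,\omega_u,\omega_v,\Delta$ at $\lambda$. Then $\liminf\Delta>0$, and the following hold with errors $o(1)$ in probability.
\begin{enumerate}
\item[(i)] $\sigma_1(A^*)=1+o(1)$ and $\sigma_2(A^*)\le1-\Delta/\|D_\lambda\|+o(1)$.
\item[(ii)] The errors of $\wh u,\wh v$ are
\begin{gather*}
\frac{\nF{u^*{u^*}^\top-\wh u\wh u^\top}^2}{n^2}=1-\omega_u^2+o(1),\qquad
\frac{\nF{v^*{v^*}^\top-\wh v\wh v^\top}^2}{d^2}=1-\omega_v^2+o(1),\\
\frac{\nF{u^*{v^*}^\top-\wh u\wh v^\top}^2}{nd}=1-\omega_u\omega_v+o(1).
\end{gather*}
Under Gaussian priors, each of the three matches the corresponding MMSE.
\item[(iii)] Suppose also, as in \cite{ZM}, that $\lambda$ is fixed, that $n/d$ and the spectral distributions of $\Xi,\Sigma$ converge, and that $\frac1n\tr\Xi,\frac1d\tr\Sigma\to1$. Then the estimators of \cite{ZM} are asymptotically proportional to $(\Xi+a)\wh u$ and $(\Sigma+b)\wh v$. Their squared correlations with $u^*,v^*$ tend to $\eta_u^2=\lim\frac a{a+1}$ and $\eta_v^2=\lim\frac b{b+1}$. Their errors are those in \textup{(ii)} with $\omega_u,\omega_v$ replaced by $\eta_u^2,\eta_v^2$.
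\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with \cite{ZM}]
Under the regularity condition used to define $\sigma_2^*$, it is shown in \cite{ZM} that $\sigma_2(A^*)\to\sigma_2^*$. Part (i) therefore proves their conjecture. Next, let $\overline\Xi,\overline\Sigma$ have the limiting spectral distributions. By Jensen's inequality $\lim\omega_u\ge\eta_u^2$, with equality only if $\overline\Xi=1$ almost surely, and likewise for $v$. As $\lambda$ decreases to the threshold, the ratio $\lim_n\omega_u\omega_v/(\eta_u^2\eta_v^2)$ of the recovered signal energies tends to $\E[\overline\Xi^{-1}]\,\E[\overline\Sigma^{-1}]$, which can be arbitrarily large. For the covariance $\Xi_{ij}=0.9^{|i-j|}$ used in their experiments, the first factor is $1.81/0.19\approx9.5$.
\end{remark}

\paragraph{Proof strategy.}
Let $H_W(t)$ be the matrix \eqref{eq:H} with $\wt A$ replaced by $\wt W$. Appendix~\ref{app:noise} shows that it is positive definite above the threshold and describes its inverse. For $\lambda_k$ above the threshold, the vector $f_k=H_W(\lambda_k)^{-1}\Theta(\lambda_k)z_k$ is then an approximate null vector of $H(\lambda_k)$. Its overlaps are easy to compute, because $H_W$ is independent of $z_k$. Appendices~\ref{app:spec} and~\ref{app:post} show that $\wh M_\eps$ and $\E[M\mid A]$ are both close to $\sum_k\lambda_kf_kf_k^\top$. When $r$ grows, the roots of $\det H$ need not be separated. An exact orthogonality relation between their null vectors takes the place of an eigenvalue gap.

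\section{Concluding remarks}

With Gaussian priors and known covariances, a spectral method attains the Bayes-optimal error at every sublinear rank. In rank $1$, the map $(\Xi+a)^{-1}$ relating the estimator of \cite{ZM} to ours corresponds to the denoising step of their AMP iteration. Their matrix $A^*$ therefore already carries the information needed for optimality.

We do not determine the MMSE under a given non-Gaussian prior, where non-linear methods may do better. We also do not treat unknown covariances, or a rank proportional to $n$. In the last case, the remainder in Lemma~\ref{lem:stein} no longer vanishes.

\appendix

\paragraph{Notation.}
The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and ``w.h.p.'' means with probability tending to $1$. The constants $C,c>0$ and those in $O(\cdot)$ depend only on $K$, and a subscript indicates further dependence. A scalar, vector or matrix is $o(1)$ if its norm tends to $0$ in probability as $n\to\infty$, with $\eps$ and any auxiliary constants fixed.

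Let $\Lambda=\diag(\lambda_1,\dots,\lambda_r)$ and $Z=[z_1,\dots,z_r]$. Let $Z_u$ and $Z_v$ be the first $n$ and last $d$ rows of $Z$. Then $M=Z\Lambda Z^\top$ and $\wt A=Z_u\Lambda Z_v^\top+\wt W$. We form $\cW$ from $\wt W$ as $\cA$ is formed from $\wt A$, so that $H_W(t)=D-t\cW+t^2J$.

By Appendix~\ref{app:aux}, w.h.p.\ $\|Z\|,\|\cW\|,\|\cA\|\le C$. Since $J\succeq K^{-2}I$ and $c\le\lambda^*\le C$, we can fix $\bar t=\bar t(K)\ge\max\{K,\lambda^*+2\}$ such that w.h.p.\ $H(t)\succ0$ for all $t\ge\bar t$. We write $I_\eps=[\lambda^*+\eps,\bar t]$, and often omit the argument $t$.

\section{Proof of Proposition~\ref{prop:fp}}\label{app:fp}

Eliminating $b$, we see that $a>0$ gives a solution if and only if
\[
\varphi_t(a):=t^4\,p(a)\,q\big(t^2ap(a)\big)=1 .
\]
The functions $p,q$ decrease strictly to $0$, while $ap(a)$ and $bq(b)$ increase. For $t>0$, the function $\varphi_t$ therefore decreases strictly from $(t/\lambda^*)^4$ to $0$. This gives the existence criterion and uniqueness. For fixed $a>0$ we have $a\varphi_t(a)=t^2bq(b)$ with $b=t^2ap(a)$, which increases with $t$. Hence $a(t)$ increases, and so does $b(t)$. \qed

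\begin{lemma}\label{lem:fp}
Let $t\in(\lambda^*,\bar t]$. Then $c(t-\lambda^*)\le a(t),b(t)\le C(t-\lambda^*)$. If $(a',b')\in[1/s,s]^2$ solves \eqref{eq:fp} up to an additive error $e$, then $|a'-a(t)|+|b'-b(t)|\le C_se$. In particular, $a$ and $b$ are $C_\eps$-Lipschitz on $I_\eps$.
\end{lemma}

\begin{proof}
We have $a(t)\le t^2\tau_\Sigma\le C$. On $[0,s]$, differentiation gives $-C_s\le\varphi_t'\le-c_s$. Since $\varphi_t(0)-\varphi_t(a(t))=(t/\lambda^*)^4-1$ and $b/a=t^2p(a)\in[c,C]$, the first claim follows. An approximate solution satisfies $a'=a'\varphi_t(a')+O_s(e)$. Thus $\varphi_t(a')=1+O_s(e)$, which gives the second claim. For the third, apply the second to $(a(t'),b(t'))$, with $e=O(|t-t'|)$.
\end{proof}

For an $N\times N$ matrix $B$, put
\[
\rho_B(t)=\tfrac1n\tr(BL(t)),\qquad \cS[B]=\diag\big(\tfrac1n\tr B_{22},\tfrac1n\tr B_{11}\big).
\]
Since $L=D^{-1}\Theta(D+\Theta)^{-1}$, the system \eqref{eq:fp} says that $t^2\cS[L]=\Theta$. Hence $t^2\rho_J=\frac1n\tr(\Theta D^{-1})$. Also $\rho_D=\frac1n\tr(\Theta(D+\Theta)^{-1})$. It follows that
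\begin{equation}\label{eq:kappa}
\rho=\frac{a+b}{t^2},\qquad \kappa:=t^2\rho_J-\rho_D=\rho_\Theta=\frac{2ab}{t^2}.
\end{equation}
On $I_\eps$, the functions $\rho,\kappa,\Delta$ are at least $c_\eps$. The function $g(t):=t^2\rho(t)^2$ is non-decreasing, and $C_\eps$-Lipschitz on $I_\eps$. For $0\le t\le\bar t$,
\begin{equation}\label{eq:onset}
\|L(t)\|\le C(t-\lambda^*)_+,\qquad g(t)\le C(t-\lambda^*)_+^2 .
\end{equation}

\section{The noise matrix}\label{app:noise}

\subsection{Spectral gap}

\begin{lemma}\label{lem:gap}
For $t\in I_\eps$ and $s>0$,
\[
\Pr\big(\lambda_{\min}(H_W(t))\le\Delta(t)-Cn^{-1/2}-s\big)\le e^{-ns^2/(2t^2)} .
\]
Consequently, w.h.p.\ $H_W(t)\succeq c_\eps I$ for all $t\in I_\eps$.
\end{lemma}

\begin{proof}
For $0<\sigma\le K$ we have $\frac{\sigma+b}{\sigma+b/2}\ge1+\frac b{2K+b}$. Thus $q(b/2)\ge(1+\frac b{2K+b})q(b)$, and similarly for $p$. By \eqref{eq:fp},
\begin{equation}\label{eq:sub}
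t^2\,\tfrac b2\,q(\tfrac b2)\ge\tfrac a2+\Delta,\qquad t^2\,\tfrac a2\,p(\tfrac a2)\ge\tfrac b2+\Delta .
\end{equation}
Let $\gamma_0\in\R$, $\gamma_1\in\R^n$, $\gamma_2\in\R^d$ be standard Gaussian, independent of each other and of $\wt W$. On the sphere $\|x\|^2+\|y\|^2=1$, consider the processes
\[
\sqrt n\,x^\top\wt Wy+\|x\|\|y\|\gamma_0\qquad\text{and}\qquad\|y\|\gamma_1^\top x+\|x\|\gamma_2^\top y .
\]
The covariance of the first exceeds that of the second by
\[
\big(\|x\|\|x'\|-\langle x,x'\rangle\big)\big(\|y\|\|y'\|-\langle y,y'\rangle\big)\ge0,
\]
and their variances agree. So the first has smaller increments. Apply the Sudakov--Fernique inequality, and remove $\gamma_0$ by Jensen's inequality. This gives
\[
-\E\lambda_{\min}(H_W)\le\E\max_{x,y}\Big\{\frac{2t}{\sqrt n}\big(\|y\|\gamma_1^\top x+\|x\|\gamma_2^\top y\big)-x^\top(\Xi+t^2\tau_\Sigma)x-y^\top(\Sigma+t^2\tau_\Xi)y\Big\}.
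\]
Completing the square, we have
\begin{align*}
\tfrac{2t}{\sqrt n}\|y\|\gamma_1^\top x&\le x^\top(\Xi+\tfrac a2)x+t^2\|y\|^2\cdot\tfrac1n\gamma_1^\top(\Xi+\tfrac a2)^{-1}\gamma_1,\\
\tfrac{2t}{\sqrt n}\|x\|\gamma_2^\top y&\le y^\top(\Sigma+\tfrac b2)y+t^2\|x\|^2\cdot\tfrac1n\gamma_2^\top(\Sigma+\tfrac b2)^{-1}\gamma_2 .
\end{align*}
The two normalized quadratic forms have means $\tau_\Xi-\frac a2p(\frac a2)$ and $\tau_\Sigma-\frac b2q(\frac b2)$, and variances $O(1/n)$. After they are replaced by their means, \eqref{eq:sub} shows that the coefficients of $\|x\|^2$ and $\|y\|^2$ are at most $-\Delta$. Hence $\E\lambda_{\min}(H_W)\ge\Delta-Cn^{-1/2}$.

The smallest eigenvalue is a $t/\sqrt n$-Lipschitz function of $\sqrt n\,\wt W$, so Gaussian concentration gives the tail bound. The last claim follows by using a finite grid, since w.h.p.\ $H_W$ is $C$-Lipschitz on $I_\eps$.
\end{proof}

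Write $G(t)=H_W(t)^{-1}$. W.h.p.\ $G$ and $\Theta$ are bounded and Lipschitz on $I_\eps$, with constants $C_\eps$. In Lemmas~\ref{lem:de} and~\ref{lem:frame}, convergence along every deterministic sequence $t\in I_\eps$ therefore implies uniform convergence, again by using a finite grid.

\subsection{Deterministic equivalents}

\begin{lemma}\label{lem:de}
For deterministic $B$ of bounded norm, uniformly in $t\in I_\eps$,
\[
\tfrac1n\tr\big[B\big(G-(D+\Theta)^{-1}\big)\big]=o(1),\qquad
\tfrac1n\tr\big[B\big(G\Theta^2D^{-1}G-L\big)\big]=o(1).
\]
\end{lemma}

\begin{proof}
For $s\in[0,1]$, let $H_s=D+t^2J-st\cW$. This is a convex combination of $D+t^2J$ and $H_W$. The open event $\mathcal G=\{\lambda_{\min}(H_W)>\Delta/2,\ \|\cW\|<C\}$ holds w.h.p. On it, the spectra of all $H_s$ lie in an interval $[c_\eps,C_\eps]$. Choose a smooth compactly supported $\chi$ with $\chi(x)=1/x$ on that interval, and put
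\[
G_s=\chi(H_s),\qquad \Gamma=\Theta^2D^{-1},\qquad L'=G_1\Gamma G_1 .
\]
The matrices $G_s$ and $L'$ are bounded, and are Lipschitz functions of $\wt W$ in Frobenius norm. By the Poincar\'e inequality, $\frac1n\tr(BG_s)$ and $\frac1n\tr(BL')$ have variance $O_\eps(\|B\|^2n^{-2})$. It remains to compute their means. Write $Y\simeq Y'$ if $\frac1n\E\tr[B(Y-Y')]\to0$ uniformly over $s$ and deterministic $B$ with $\|B\|\le1$.

Let $\cW'$ be an independent copy of $\cW$. Gaussian integration by parts gives $\E[\cW G_s]=\E[\cW'\,\partial G_s]$, where $\partial$ is the derivative with respect to $\cW$ in the direction $\cW'$. The same holds for $L'$. On $\mathcal G$,
\[
\partial G_s=st\,G_s\cW'G_s,\qquad \partial L'=t\,(G_1\cW'L'+L'\cW'G_1).
\]
By the Lipschitz bounds, the complement of $\mathcal G$ contributes $o(1)$ to normalized traces. For fixed $Y$, the matrix $\E[\cW'Y\cW']$ has diagonal blocks $\cS[Y]$ and off-diagonal blocks $Y_{21}^\top/n$ and $Y_{12}^\top/n$. Together with the variance bounds, this yields
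\begin{equation}\label{eq:ibp}
\cW G_s\simeq st\,\cS[\E G_s]G_s,\qquad \cW L'\simeq t\,\cS[\E G_1]L'+t\,\cS[\E L']G_1 .
\end{equation}

Define $\Theta_s=\diag(a_s,b_s)=t^2J-s^2t^2\cS[\E G_s]$, which is continuous in $s$. Since $H_sG_s\simeq I$, we get $(D+\Theta_s)G_s\simeq I$. Suppose that $a_s\ge a/2$ and $b_s\ge b/2$, as is the case at $s=0$. Then $G_s\simeq(D+\Theta_s)^{-1}$, and \eqref{eq:sub} gives
\[
a_s=t^2\tau_\Sigma-\frac{s^2t^2}n\tr(\Sigma+b_s)^{-1}+o(1)\ge t^2\,\tfrac b2\,q(\tfrac b2)-o(1)\ge\tfrac a2+\Delta-o(1).
\]
Likewise $b_s\ge\frac b2+\Delta-o(1)$. By continuity, for large $n$ the supposition holds on all of $[0,1]$. At $s=1$, the equality in the display and its counterpart for $b_1$ say that $(a_1,b_1)$ solves \eqref{eq:fp} up to $o(1)$. Lemma~\ref{lem:fp} gives $\Theta_1=\Theta+o(1)$, which proves the first claim.

Next, $H_1L'\simeq\Gamma G_1$ and \eqref{eq:ibp} give
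\[
L'\simeq(D+\Theta)^{-2}\big(\Gamma+t^2\cS[\E L']\big).
\]
The matrix $L$ solves this equation exactly, because $t^2\cS[L]=\Theta$. Therefore $L'-L\simeq t^2(D+\Theta)^{-2}\cS[\E L'-L]$. The numbers $e_i=\frac1n\E\tr(L'-L)_{ii}$ thus satisfy
\[
e_1=\frac{t^2}n\tr(\Xi+a)^{-2}\,e_2+o(1),\qquad e_2=\frac{t^2}n\tr(\Sigma+b)^{-2}\,e_1+o(1).
\]
The product of the two coefficients is at most $\frac K{K+a}\,t^4p(a)q(b)=\frac K{K+a}\le1-c_\eps$. Hence $e_1,e_2\to0$, and $L'\simeq L$.
\end{proof}

\section{Analysis of the spectral estimator}\label{app:spec}

\subsection{The near-kernel of $H(t)$}

For $t\in I_\eps$, define $\Psi(t)=G(t)\Theta(t)Z$. Let $\bar\lambda_k=\max\{\lambda_k,\lambda^*+\eps\}$ and $\bar\Lambda=\diag(\bar\lambda_1,\dots,\bar\lambda_r)$. Put
\[
f_k=G(\bar\lambda_k)\Theta(\bar\lambda_k)z_k,\qquad F=[f_1,\dots,f_r],\qquad M_\eps^\circ=\sum_{k:\,\lambda_k\in I_\eps}\lambda_kf_kf_k^\top .
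\]

\begin{lemma}\label{lem:frame}
Let $B$ be deterministic with bounded norm. The following hold w.h.p., with $o(1)$ terms uniform in $t\in I_\eps$, $\beta\in\R^r$ and $\phi\in\R^N$.
\begin{enumerate}
\item[(a)] $Z^\top BZ=\frac1n\tr(BD^{-1})I_r+o(1)$. Both $Z^\top B\Psi(t)$ and $\Psi(t)^\top B\Psi(t)$ equal $\rho_B(t)I_r+o(1)$. Both $Z^\top BF$ and $F^\top BF$ equal $\rho_B(\bar\Lambda)+o(1)$.
\item[(b)] $\|(\Psi(t)-F)\beta\|\le C_\eps\|(t-\Lambda)\beta\|+o(1)\|\beta\|$.
\item[(c)] $H(t)\Psi(t)=\Theta(t)Z(I_r-\Lambda/t)+o(1)$.
\item[(d)] If $\beta=Z^\top\phi/\rho(t)$, then
\[
\|\phi-\Psi(t)\beta\|+\|(t-\Lambda)\beta\|\le C_\eps\|H(t)\phi\|+o(1)\|\phi\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{lem:iso} conditionally on $\wt W$, and evaluate the traces by Lemma~\ref{lem:de}.

For (b), the $k$-th column of $\Psi(t)-F$ is $Y_kz_k$, where $Y_k$ is independent of $Z$ and $\|Y_k\|\le C_\eps|t-\bar\lambda_k|\le C_\eps|t-\lambda_k|$. Lemma~\ref{lem:iso} gives $(\Psi-F)^\top(\Psi-F)\preceq C_\eps(t-\Lambda)^2+o(1)I_r$.

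For (c) and (d), write $\phi=(\phi_u,\phi_v)$ and set $\beta_u=\frac{t^2}bZ_u^\top\phi_u$, $\beta_v=\frac{t^2}aZ_v^\top\phi_v$. Then
\begin{equation}\label{eq:split}
H\phi=H_W\phi-\frac1t\,\Theta\begin{pmatrix}Z_u\Lambda\beta_v\\Z_v\Lambda\beta_u\end{pmatrix}.
\end{equation}
If $\phi=\Psi\beta$, then (a) and $t^2\cS[L]=\Theta$ show that $\beta_u$ and $\beta_v$ equal $\beta+o(1)\|\beta\|$. Since $H_W\Psi=\Theta Z$, this proves (c).

For general $\phi$, multiply \eqref{eq:split} by $G$ to get
\begin{equation}\label{eq:phi}
\phi=G\Theta\begin{pmatrix}Z_u\Lambda\beta_v/t\\Z_v\Lambda\beta_u/t\end{pmatrix}+GH\phi .
\end{equation}
Lemmas~\ref{lem:de} and~\ref{lem:iso} give
\[
Z_u^\top G_{11}Z_u=p(a)I_r+o(1),\qquad Z_v^\top G_{22}Z_v=q(b)I_r+o(1),\qquad Z_u^\top G_{12}Z_v=o(1).
\]
Insert \eqref{eq:phi} into the definitions of $\beta_u,\beta_v$ and use \eqref{eq:fp}. With $e=\|H\phi\|+o(1)\|\phi\|$, we obtain
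\[
\beta_u=\Lambda\beta_v/t+O_\eps(e),\qquad \beta_v=\Lambda\beta_u/t+O_\eps(e).
\]
Thus $(I_r+\Lambda/t)(\beta_u-\beta_v)=O_\eps(e)$, and so $\beta_u-\beta_v=O_\eps(e)$. By \eqref{eq:kappa}, $\beta=(b\beta_u+a\beta_v)/(a+b)$. Hence $\beta_u$, $\beta_v$, $\Lambda\beta_u/t$ and $\Lambda\beta_v/t$ all equal $\beta+O_\eps(e)$. With \eqref{eq:phi}, this proves (d).
\end{proof}

Part (a) implies that, for every $S\subset\{1,\dots,r\}$,
\begin{equation}\label{eq:energy}
\Big\|\sum_{k\in S}\bar\lambda_kf_kf_k^\top\Big\|_{\mathrm F}^2=\sum_{k\in S}g(\bar\lambda_k)+o(r).
\end{equation}

\subsection{The roots of $\det H(t)$}

\begin{lemma}\label{lem:roots}
W.h.p.\ $\nF{\wh M_\eps-M_\eps^\circ}\le C\eps\sqrt r$.
\end{lemma}

\begin{proof}
W.h.p.\ all the roots in \eqref{eq:est} lie in $I_\eps$. List them as $t_1\ge\dots\ge t_m$, repeating each root $t$ exactly $\dim\ker H(t)$ times. In each kernel, choose a basis that is orthogonal both for the Euclidean product and for the symmetric form $t^2J-D$. Normalize these vectors so that $\|\wh z_j\|^2=\rho(t_j)$. With $\wh Z=[\wh z_1,\dots,\wh z_m]$ and $T=\diag(t_1,\dots,t_m)$, we have $\wh M_\eps=\wh ZT\wh Z^\top$. For all $i,j$,
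\[
0=\wh z_i^\top\Big(\frac{H(t_i)}{t_i}-\frac{H(t_j)}{t_j}\Big)\wh z_j=\frac{t_i-t_j}{t_it_j}\,\wh z_i^\top(t_it_jJ-D)\wh z_j .
\]
Therefore
\[
\cK:=T\wh Z^\top J\wh ZT-\wh Z^\top D\wh Z
\]
is diagonal, and in particular $\|\cK\|\le C$.

\emph{Step 1: $\|\wh Z\|\le C_\eps$.} Take a subinterval of $I_\eps$ of length at most $h<1$, and a point $t$ in it. Let $\wh Z',T',\cK'$ be the submatrices corresponding to the roots in this subinterval, and let $\nu=\|\wh Z'\|$. The matrix
\[
H(t)\wh Z'=\cA\wh Z'(T'-t)+J\wh Z'(t^2-T'^2)
\]
has norm at most $Ch\nu$. Apply Lemma~\ref{lem:frame}(d) to $\wh Z'\xi$ for all unit vectors $\xi$. W.h.p.\ this gives $\wh Z'=\Psi(t)Y'+O_\eps(h\nu)$, where $Y'=Z^\top\wh Z'/\rho(t)$ has norm at most $C_\eps\nu$. By Lemma~\ref{lem:frame}(a) and \eqref{eq:kappa},
\[
\wh Z'^\top\wh Z'=\rho(t)Y'^\top Y'+O_\eps(h\nu^2),\qquad \cK'=\kappa(t)Y'^\top Y'+O_\eps(h\nu^2).
\]
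Hence $\nu^2\le C_\eps+C_\eps h\nu^2$, which gives $\nu\le C_\eps$ for a small enough $h=c_\eps$. A bounded number of such subintervals partition $I_\eps$, and the claim follows.

\emph{Step 2: the null vectors are nearly orthogonal.} Let $Y=Z^\top\wh Z\rho(T)^{-1}$, with columns $\beta_j$. Step 1 gives $\|Y\|\le C_\eps$. By Lemma~\ref{lem:frame}(b),(d) and $|t_j-\bar\lambda_k|\le|t_j-\lambda_k|$, uniformly in $j$,
\begin{equation}\label{eq:cols}
\wh z_j=\Psi(t_j)\beta_j+o(1)=F\beta_j+o(1),\qquad (t_j-\bar\Lambda)\beta_j=o(1).
\end{equation}
Part (a) then gives $\|\beta_j\|=1+o(1)$ and $\cK_{jj}=\kappa(t_j)+o(1)$. In particular, w.h.p.\ $m\le2\nF Y^2\le2r\|Y\|^2\le C_\eps r$.

Write $\approx$ for equality up to $o(\sqrt r)$ in Frobenius norm. This relation is preserved by multiplication by matrices of bounded operator norm. By \eqref{eq:cols}, $\wh Z\approx FY$, and $\psi(\bar\Lambda)Y\approx Y\psi(T)$ for every $C_\eps$-Lipschitz function $\psi$ on $I_\eps$. Consequently,
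\[
\kappa(T)\approx\cK\approx Y^\top\big(\bar\Lambda F^\top JF\bar\Lambda-F^\top DF\big)Y\approx Y^\top\kappa(\bar\Lambda)Y\approx Y^\top Y\kappa(T).
\]
Since $\kappa\ge c_\eps$, we get $Y^\top Y\approx I_m$. It follows that $F^\top\wh Z\approx Y\rho(T)$ and $\wh Z^\top\wh Z\approx\rho(T)$. Hence both
\[
\nF{\wh M_\eps}^2=\nF{T^{1/2}\wh Z^\top\wh ZT^{1/2}}^2\qquad\text{and}\qquad
\langle\wh M_\eps,F\bar\Lambda F^\top\rangle=\nF{\bar\Lambda^{1/2}F^\top\wh ZT^{1/2}}^2
\]
equal $\sum_jg(t_j)+o(r)$. Together with \eqref{eq:energy}, this gives
\begin{equation}\label{eq:deficit}
\nF{\wh M_\eps-F\bar\Lambda F^\top}^2=\sum_{k=1}^rg(\bar\lambda_k)-\sum_{j=1}^mg(t_j)+o(r).
\end{equation}

\emph{Step 3: no spike is missed.} Fix $h\in(0,\eps)$. For any $k$ with $\lambda_k\ge\lambda^*+2\eps$, take $t=\lambda_k-h\in I_\eps$. By Lemma~\ref{lem:frame}(a),(c) and \eqref{eq:kappa},
\[
\Psi(t)^\top H(t)\Psi(t)=\kappa(t)(I_r-\Lambda/t)+o(1).
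\]
W.h.p., simultaneously for all such $k$, the leading $k\times k$ block is negative definite. So the $k$ smallest eigenvalues of $H$ are negative at $t$ and positive at $\bar t$. Each of them vanishes in between, whence $m\ge k$ and $t_k\ge\lambda_k-h$.

Since $g$ is monotone and Lipschitz, \eqref{eq:deficit} is at most $r\,g(\lambda^*+2\eps)+C_\eps hr+o(r)$. For small $h$ this is w.h.p.\ at most $C\eps^2r$, by \eqref{eq:onset}. Finally, \eqref{eq:energy} gives $\nF{F\bar\Lambda F^\top-M_\eps^\circ}^2\le r\,g(\lambda^*+\eps)+o(r)$, which is also w.h.p.\ at most $C\eps^2r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spec}(i)}

Let $\Omega_i=B_i^\top B_i$. By Lemma~\ref{lem:frame}(a),
\[
\tr(\Omega_1M\Omega_2M)=\frac{\tr(\Omega_1D^{-1})}n\,\frac{\tr(\Omega_2D^{-1})}n\sum_k\lambda_k^2+o(r).
\]
In the same way, $\tr(\Omega_1M\Omega_2M_\eps^\circ)$ and $\tr(\Omega_1M_\eps^\circ\Omega_2M_\eps^\circ)$ both equal
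\[
\sum_{k:\,\lambda_k\in I_\eps}\lambda_k^2\rho_{\Omega_1}(\lambda_k)\rho_{\Omega_2}(\lambda_k)+o(r).
\]
By \eqref{eq:onset}, extending this sum to all $k$ changes it by $O(\eps^2r)$. Therefore
\begin{equation}\label{eq:risk}
\nF{B_1(M-M_\eps^\circ)B_2^\top}^2=\cR_n(B_1,B_2)+O(\eps^2r)+o(r).
\end{equation}
Since $\cR_n\le Cr$, the claim follows from Lemma~\ref{lem:roots} and the triangle inequality. \qed

\subsection{Proof of Theorem~\ref{thm:one}}\label{app:one}

Choose $\eps$ such that $\lambda\in I_\eps$ for large $n$. Then $\Delta\ge c_\eps$. Let $W^*$ be the matrix $A^*$ with $\wt A$ replaced by $\wt W$. We have
\[
D_\lambda^{-1/2}H(\lambda)D_\lambda^{-1/2}=I_N-\begin{pmatrix}0&A^*\\{A^*}^\top&0\end{pmatrix},
\]
and the same identity links $H_W$ and $W^*$. Since $A^*-W^*$ has rank at most $1$, Lemma~\ref{lem:gap} gives
\[
\sigma_2(A^*)\le\sigma_1(W^*)\le1-\Delta/\|D_\lambda\|+o(1).
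\]
So w.h.p.\ all eigenvalues of $D_\lambda^{-1/2}H(\lambda)D_\lambda^{-1/2}$ other than $1-\sigma_1(A^*)$ are at least $c_\eps$. By Lemma~\ref{lem:frame}(a),(c), we have $\|f_1\|^2=\rho(\lambda)+o(1)$ and $H(\lambda)f_1=o(1)$. Expanding $D_\lambda^{1/2}f_1$ in an eigenbasis, we conclude that $\sigma_1(A^*)=1+o(1)$ and
\[
\sqrt{\rho(\lambda)}\,w/\|w\|=\pm f_1+o(1).
\]
This proves (i). Choose the global sign to be positive. Lemma~\ref{lem:frame}(a) with $B=\diag(\Xi,0)$ shows that $\frac1n\|\wh u\|^2$ and $\frac1n\langle\wh u,u^*\rangle$ both equal $\omega_u+o(1)$. Likewise $\frac1d\|\wh v\|^2$ and $\frac1d\langle\wh v,v^*\rangle$ both equal $\omega_v+o(1)$. Expanding the squares gives the formulas in (ii), and they agree with Theorem~\ref{thm:IT}.

For (iii), recall the constants $\mu^*,\nu^*,b^*,c^*$ of \cite{ZM}. With $\delta=\lim n/d$, the pair $(\lambda\mu^*,\lambda\nu^*)$ is the positive solution of the limit of \eqref{eq:fp}, and
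\[
b^*=\frac\lambda\delta\,\E\frac1{\lambda\nu^*+\overline\Sigma},\qquad c^*=\lambda\,\E\frac1{\lambda\mu^*+\overline\Xi}.
\]
Lemma~\ref{lem:fp} gives $(a,b)\to(\lambda\mu^*,\lambda\nu^*)$. Since $bq(b)=\tau_\Sigma-\frac1n\tr(\Sigma+b)^{-1}$, we get $\lambda(\mu^*+b^*)=\lim\lambda^2\tau_\Sigma$. Similarly $\lambda(\nu^*+c^*)=\lim\lambda^2\tau_\Xi$. These two numbers are the shifts in the pre-processing of \cite{ZM}. Their matrix is thus $A^*+o(1)$, and by (i) its top singular pair is $\pm(u_1,v_1)+o(1)$.

Their estimator of $u^*$ has norm $\eta_u\sqrt n$. Its direction is asymptotically that of
\[
\Xi^{1/2}(\Xi+\lambda^2\tau_\Sigma)^{-1/2}(\Xi+a)u_1,
\]
which is a positive multiple of $(\Xi+a)\wh u$. Lemma~\ref{lem:frame}(a) gives
\[
\tfrac1n\langle(\Xi+a)\wh u,u^*\rangle=a+o(1),\qquad \tfrac1n\|(\Xi+a)\wh u\|^2=a\big(a+\tfrac1n\tr\Xi\big)+o(1).
\]
The same computation applies to $v^*$, with the same sign. The stated correlations and errors follow. \qed

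\section{Proofs of Theorems~\ref{thm:IT} and~\ref{thm:spec}(ii)}\label{app:post}

In this appendix $P=Q=\mathcal N(0,1)$. We use the norm $\nL Y=(\E\nF Y^2/r)^{1/2}$, which conditional expectation does not increase. For $S\subset\{1,\dots,r\}$, let $M_S=\sum_{k\in S}\lambda_kz_kz_k^\top$ and $\Lambda_S=\diag(\lambda_k)_{k\in S}$. For an $N\times r$ matrix, the subscript $S$ selects columns. By Appendix~\ref{app:aux}, each moment of $\|Z\|$ and $\|\cA\|$ is bounded as $n\to\infty$.

We set $M_\eps^\circ=0$ outside the event that $H_W\succeq c_\eps I$ on $I_\eps$ and $\nF{M_\eps^\circ}\le C\sqrt r$. By \eqref{eq:energy} this event holds w.h.p., so the earlier statements are unaffected.

\subsection{Integration by parts under the posterior}

\begin{lemma}\label{lem:stein}
If $t\in I_\eps$ and $|\lambda_k-t|\le h$ for all $k\in S$, then
\[
\nL{H(t)\,\E[M_S\mid A]}\le Ch\sqrt{|S|/r}+o(1).
\]
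\end{lemma}

\begin{proof}
The posterior density of $Z$ is proportional to $e^{-n\mathcal H(Z)}$, where
\[
\mathcal H(Z)=\tfrac12\tr(Z^\top DZ)+\tfrac12\nF{\wt A-Z_u\Lambda Z_v^\top}^2 .
\]
Differentiation gives $\nabla_{z_k}\mathcal H=H(\lambda_k)z_k+\mathcal E_k$, where $\mathcal E_k$ is the $k$-th column of
\[
\mathcal E=\begin{pmatrix}Z_u\Lambda(Z_v^\top Z_v-\tau_\Sigma I_r)\Lambda\\Z_v\Lambda(Z_u^\top Z_u-\tau_\Xi I_r)\Lambda\end{pmatrix}.
\]
By Lemma~\ref{lem:iso}, every moment of $\|\mathcal E\|$ tends to $0$. The posterior has Gaussian tails, so integration by parts gives $\E[(\nabla_{z_k}\mathcal H)z_k^\top\mid A]=I_N/n$. Multiply by $\lambda_k$, sum over $k\in S$, and use $H(t)-H(\lambda_k)=(\lambda_k-t)\cA+(t^2-\lambda_k^2)J$. We obtain
\[
H(t)\E[M_S\mid A]=\frac{\tr\Lambda_S}nI_N+\E\Big[\big(\cA Z_S(\Lambda_S-t)+JZ_S(t^2-\Lambda_S^2)-\mathcal E_S\big)\Lambda_SZ_S^\top\,\Big|\,A\Big].
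\]
The first term has Frobenius norm at most $Cr/\sqrt n=o(\sqrt r)$. The matrix inside the expectation has rank at most $|S|$ and operator norm at most $Ch(1+\|\cA\|)\|Z\|^2+K\|\mathcal E\|\|Z\|$. The lemma follows.
\end{proof}

\subsection{Spikes above the threshold}

Let $S_+=\{k:\lambda_k\in I_\eps\}$.

\begin{lemma}\label{lem:super}
We have $\nL{\E[M_{S_+}-M_\eps^\circ\mid A]}\to0$.
\end{lemma}

\begin{proof}
Fix $h\in(0,1)$ and let $\eta=h^{1/3}$. Partition $I_\eps$ into $\ell\le C/h$ intervals of length at most $h$. Pick a point $s_j$ in the $j$-th interval, and let $S_j$ index the SNRs lying in it. By Cauchy--Schwarz, $\sum_j\sqrt{|S_j|}\le\sqrt{\ell r}$. Let $\Pi_j$ be the spectral projector of $H(s_j)$ for $[-\eta,\eta]$. It is a function of $A$.

For symmetric $Y$, the identity $Y-\Pi_jY\Pi_j=(I-\Pi_j)Y+\Pi_jY(I-\Pi_j)$ gives
\[
\nF{Y-\Pi_jY\Pi_j}\le2\eta^{-1}\nF{H(s_j)Y}.
\]
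Put $M'=\sum_j\Pi_jM_{S_j}\Pi_j$. Taking $Y=\E[M_{S_j}\mid A]$ and using Lemma~\ref{lem:stein}, we get
\begin{equation}\label{eq:proj}
\nL{\E[M_{S_+}-M'\mid A]}\le Ch\sqrt\ell/\eta+o(1)\le Ch^{1/6}+o(1).
\end{equation}

To compare $M'$ with $M_\eps^\circ$, write $\Psi=\Psi(s_j)$ and
\[
R_j:=\Pi_jZ_{S_j}-F_{S_j}=\Pi_j(Z-\Psi)_{S_j}-(I-\Pi_j)\Psi_{S_j}+(\Psi-F)_{S_j}.
\]
By Lemma~\ref{lem:frame}(d), every unit vector in the range of $\Pi_j$ equals $\Psi\beta+O_\eps(\eta)+o(1)$ for some $\beta$ with $\|\beta\|\le C_\eps$. By (a), $(Z-\Psi)^\top\Psi=o(1)$. So the first term has norm at most $C_\eps\eta+o(1)$. By (c), the second has norm at most $C_\eps h/\eta+o(1)$. By (b), the third has norm at most $C_\eps h+o(1)$. Hence w.h.p.\ $\|R_j\|\le C_\eps\eta$ for all $j$.

Assemble the $R_j$ into a matrix $R$ with columns indexed by $S_+$, so that $\nF R\le C_\eps\eta\sqrt r$. W.h.p.,
\[
M'-M_\eps^\circ=R\Lambda_{S_+}F_{S_+}^\top+F_{S_+}\Lambda_{S_+}R^\top+\sum_jR_j\Lambda_{S_j}R_j^\top .
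\]
Since $\|F\|\le C$ by (a), this has Frobenius norm at most $C_\eps(\eta+\eta^2\sqrt\ell)\sqrt r\le C_\eps h^{1/6}\sqrt r$. We also always have $\nF{M'-M_\eps^\circ}\le C\sqrt{\ell r}\,(1+\|Z\|^2)$. By uniform integrability, $\nL{M'-M_\eps^\circ}\le C_\eps h^{1/6}+o(1)$. Combine this with \eqref{eq:proj}, and let first $n\to\infty$ and then $h\to0$.
\end{proof}

We record two consequences. First, Lemma~\ref{lem:super}, \eqref{eq:energy} and bounded convergence give
\begin{equation}\label{eq:postenergy}
\nL{\E[M_{S_+}\mid A]}^2\le\frac1r\sum_{k\in S_+}g(\lambda_k)+o(1).
\end{equation}
Second, let $\wh M'=\wh M_\eps\mathbf 1\{\nF{\wh M_\eps}\le C\sqrt r\}$ with $C$ large. Lemma~\ref{lem:roots} gives $\nL{\wh M'-M_\eps^\circ}\le C\eps+o(1)$. Since $\wh M'$ is a function of $A$, the same bound holds for $\nL{\E[M_\eps^\circ\mid A]-M_\eps^\circ}$. Therefore
\begin{equation}\label{eq:postsuper}
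\nL{\E[M_{S_+}\mid A]-M_\eps^\circ}\le C\eps+o(1).
\end{equation}

\subsection{The remaining spikes}

\begin{lemma}\label{lem:subcrit}
We have $\nL{\E[M-M_{S_+}\mid A]}\le C\sqrt\eps+o(1)$.
\end{lemma}

\begin{proof}
Let $\theta=(\lambda^*+2\eps)/(\lambda^*+\eps)\ge1+c\eps$, and choose $j_0\le C_\eps$ with $\theta^{-j_0}\le\eps$. For $1\le j\le j_0$, define
\[
S_j'=\big\{k:\ \theta^j\lambda_k\in[\lambda^*+\eps,\lambda^*+2\eps)\big\}.
\]
These sets are disjoint from each other and from $S_+$. Indices belonging to none of them, nor to $S_+$, have $\lambda_k\le C\eps$. Together they contribute at most $C\eps$.

Fix $j$ with $S_j'\neq\emptyset$. Let $A^{(j)}$ follow \eqref{eq:model} with only the spikes in $S_j'$, at the SNRs $\theta^j\lambda_k$. Multiply $A^{(j)}$ by $\theta^{-j}$, add $\sqrt{1-\theta^{-2j}}$ times an independent copy of the noise, and add the other spikes. Jointly with the signals, the result has the law of $A$. Jensen's inequality therefore gives the first inequality in
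\[
\nL{\E[M_{S_j'}\mid A]}\le\theta^{-j}\,\nL{\E[\theta^jM_{S_j'}\mid A^{(j)}]}\le C\theta^{-j}\eps\sqrt{|S_j'|/r}+o(1).
\]
For the second, apply \eqref{eq:postenergy} and \eqref{eq:onset} to the model $A^{(j)}$. That model satisfies our assumptions with a larger constant depending only on $K$, and all its SNRs lie in $[\lambda^*+\eps,\lambda^*+2\eps)$. By Cauchy--Schwarz, the sum over $j$ is at most $C\eps(\theta^2-1)^{-1/2}+o(1)\le C\sqrt\eps+o(1)$.
\end{proof}

\subsection{Completing the proofs}

By \eqref{eq:postsuper} and Lemma~\ref{lem:subcrit}, for every $\eps\in(0,1)$,
\begin{equation}\label{eq:final}
\limsup_{n\to\infty}\nL{\E[M\mid A]-M_\eps^\circ}\le C\sqrt\eps .
\end{equation}
By uniform integrability, \eqref{eq:risk} also holds in expectation. Together with \eqref{eq:final}, this gives
\[
\nL{B_1(M-\E[M\mid A])B_2^\top}^2=\cR_n(B_1,B_2)/r+O(\sqrt\eps)+o(1).
\]
Letting $\eps\to0$ proves Theorem~\ref{thm:IT}.

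Now fix $\eps$ and take $\eps'\in(0,\eps)$. By \eqref{eq:energy} with margin $\eps'$ and by \eqref{eq:onset}, w.h.p.\ $\nF{M_{\eps'}^\circ-M_\eps^\circ}\le C\eps\sqrt r$. By \eqref{eq:final} and Markov's inequality,
\[
\limsup_{n\to\infty}\Pr\big(\nF{\E[M\mid A]-M_{\eps'}^\circ}>\eps\sqrt r\big)\le C\eps'/\eps^2 .
\]
With Lemma~\ref{lem:roots}, this yields
\[
\limsup_{n\to\infty}\Pr\big(\nF{\E[M\mid A]-\wh M_\eps}>C\eps\sqrt r\big)\le C\eps'/\eps^2 ,
\]
where $C$ does not depend on $\eps'$. Letting $\eps'\to0$ proves Theorem~\ref{thm:spec}(ii). \qed

\section{Proof of Proposition~\ref{prop:conv}}\label{app:conv}

Write $\lambda=\lambda_1$ and $z=z_1=(x,y)$. Choose $\xi\in(0,1/2)$ with $\lambda^2\le(1-2\xi){\lambda^*}^2$ for large $n$. By Lemma~\ref{lem:iso}, the event
\[
\mathcal G=\big\{\|\Xi^{-1}u^*\|^2\le(1+\xi)np(0),\ \ \|\Sigma^{-1}v^*\|^2\le(1+\xi)nq(0)\big\}
\]
holds w.h.p. Let $\E_0$ denote expectation under pure noise, and let $\ell_z(A)$ be the likelihood ratio of $A$ given $z$ with respect to pure noise. For an independent copy $z'=(x',y')$, put $s_u=\sqrt n\langle x,x'\rangle$ and $s_v=\sqrt n\langle y,y'\rangle$. Then $\E_0[\ell_z\ell_{z'}]=e^{\lambda^2s_us_v}$. By Bayes' rule and Cauchy--Schwarz,
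\[
\big(\E\nF{\E[xy^\top\mathbf 1_{\mathcal G}\mid A]}\big)^2=\big(\E_0\nF{\E_z[xy^\top\mathbf 1_{\mathcal G}\ell_z]}\big)^2\le\frac1n\E\big[|s_us_v|e^{\lambda^2|s_us_v|}\mathbf 1_{\mathcal G}\big].
\]
Since ${\lambda^*}^2=(p(0)q(0))^{-1/2}$,
\[
|s_us_v|e^{\lambda^2|s_us_v|}\le C_\xi e^{(1-\xi){\lambda^*}^2|s_us_v|}\le C_\xi\exp\Big((1-\xi)\Big(\frac{s_u^2}{2p(0)}+\frac{s_v^2}{2q(0)}\Big)\Big).
\]
Given $z$ in $\mathcal G$, the variables $s_u,s_v$ are independent and sub-Gaussian with variance proxies $(1+\xi)p(0)$ and $(1+\xi)q(0)$. A variable $s$ with variance proxy $\sigma^2$ satisfies $\E e^{\theta s^2/(2\sigma^2)}\le(1-\theta)^{-1/2}$ for $\theta\in(0,1)$. Taking $\theta=1-\xi^2$ shows that $\E\nF{\E[xy^\top\mathbf 1_{\mathcal G}\mid A]}=O_\xi(n^{-1/2})$. All moments of $\|z\|$ are bounded and $\Pr(\mathcal G)\to1$. Hence $\E[xy^\top\mid A]\to0$ in $L^1$, and then in $L^2$. Since $X=\lambda\Xi^{1/2}xy^\top\Sigma^{1/2}$, the proposition follows. \qed

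\section{Auxiliary lemmas}\label{app:aux}

We use the following standard facts.
\begin{itemize}
\item \emph{Sudakov--Fernique inequality} \cite[Theorem 2.2.3]{AT}. Let $(\zeta_s)$ and $(\zeta'_s)$ be continuous Gaussian processes on a compact set, with the same mean function. If $\E(\zeta_s-\zeta_{s'})^2\le\E(\zeta'_s-\zeta'_{s'})^2$ for all $s,s'$, then $\E\max\zeta\le\E\max\zeta'$.
\item \emph{Gaussian Poincar\'e and concentration inequalities} \cite{BLM}. A $1$-Lipschitz function of a standard Gaussian vector has variance at most $1$, and exceeds its mean by $s$ with probability at most $e^{-s^2/2}$. Together with $\E\|\wt W\|\le1+\sqrt{d/n}$, this bounds the tail and the moments of $\|\wt W\|$.
\item \emph{Hanson--Wright inequality} \cite{RV}. Let $\zeta$ have independent centered coordinates with sub-Gaussian norm at most $\sigma$. Then
\[
\Pr\big(|\zeta^\top Y\zeta-\E\zeta^\top Y\zeta|>s\big)\le2\exp\big(-c_\sigma\min\{s^2/\nF Y^2,\ s/\|Y\|\}\big).
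\]
\item For symmetric $Y,Y'$ and a $1$-Lipschitz function $\chi$, we have $\nF{\chi(Y)-\chi(Y')}\le\nF{Y-Y'}$. This follows by expanding both sides in the two eigenbases.
\end{itemize}

\begin{lemma}\label{lem:iso}
Let $Y_k,Y_k'$, $1\le k\le r$, be deterministic $N\times N$ matrices with uniformly bounded norms. Then
\[
\big[\langle Y_kz_k,Y_l'z_l\rangle\big]_{k,l\le r}-\diag\Big(\tfrac1n\tr(Y_k^\top Y_k'D^{-1})\Big)_{k\le r}=o(1),
\]
uniformly over the choice of these matrices. If $P,Q$ are sub-Gaussian, then every moment of the norm of the left side tends to $0$.
\end{lemma}

\begin{proof}
In this proof, constants may also depend on $P,Q$ and the norm bound. Call the left side $R$, and note that $\E R=0$.

Suppose first that $P,Q$ are sub-Gaussian. Let $\zeta\in\R^{Nr}$ list the coordinates of all $(u_k^*,v_k^*)$. For unit vectors $\alpha,\beta\in\R^r$, let
\[
\mathbf Y=[\alpha_1Y_1D^{-1/2},\dots,\alpha_rY_rD^{-1/2}],\qquad \mathbf Y'=[\beta_1Y_1'D^{-1/2},\dots,\beta_rY_r'D^{-1/2}].
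\]
Then $\alpha^\top R\beta$ is the quadratic form $\frac1n\zeta^\top\mathbf Y^\top\mathbf Y'\zeta$ minus its mean. We have $\|\mathbf Y\|^2=\|\sum_k\alpha_k^2Y_kD^{-1}Y_k^\top\|\le C$, and likewise for $\mathbf Y'$. So the matrix of this form has norm at most $C/n$ and rank at most $N$. The Hanson--Wright inequality and a union bound over two $\frac14$-nets of the sphere give
\[
\Pr(\|R\|>s)\le2\cdot81^re^{-cn\min\{s,s^2\}}.
\]
Since $r=o(n)$, both claims follow.

Under (A1), replace each coordinate $x$ of $\zeta$ by $x\mathbf 1\{|x|\le s\}$, centered and rescaled to have variance $1$. The new priors are bounded, so the first case applies. By Cauchy--Schwarz, each of the boundedly many entries of $R$ changes in $L^1$ by an amount that tends to $0$ as $s\to\infty$, uniformly in $n$. This completes the proof.
\end{proof}

\end{document}
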